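\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bP}{\mathrm P}
\newcommand{\bE}{\mathrm E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\fM}{\mathfrak M}
\newcommand{\cp}{\mathrm{cap}}
\newcommand{\es}{\mathrm{es}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}

\begin{document}

\title[Swiss cheese large deviations in a random environment]{Swiss cheese large deviations on percolation clusters and among random conductances}
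\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the random walk on the supercritical percolation cluster of $\Z^d$, $d\ge3$, on the event that it visits at most $bn$ sites in $n$ steps, with $b$ below its typical value. On the full lattice, the cost of this event is known from the work of van den Berg, Bolthausen and den Hollander and of Phetpradap. We determine it on almost every cluster: it is $\exp(-(I(b)+o(1))n^{1-2/d})$, where $I(b)$ is given by a variational formula involving the effective diffusivity and the law of the capacity of a site. We also show that the conditioned walk forms a single droplet whose profile is a minimizer. Both results hold for bounded i.i.d.\ conductances as soon as the tail exponent $\nu$ of the depth of traps exceeds $d(d-1)/2$. This threshold is sharp. Below it, traps take over, and the exponent $1-2/d$ is replaced by the positive part of $(2\nu-d)/(2\nu+d)$.
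\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $d\ge3$ and attach to the nearest-neighbour edges of $\Z^d$ i.i.d.\ conductances $\omega_e\in[0,1]$, with law $\PP$ and expectation $\EE$. An edge is \emph{open} if $\omega_e>0$. We always assume that $\PP(\omega_e>0)>p_c(d)$, so that there is a unique infinite open cluster $\cC$, and we write $\PP_0=\PP(\,\cdot\mid 0\in\cC)$. Set
\[
\pi(x)=\one_{\{x\in\cC\}}\sum_{y\sim x}\omega_{xy},\qquad m=\EE[\pi(0)].
\]
The walk $(X_t)_{t\ge0}$ is the discrete-time Markov chain on $\cC$ with kernel $P(x,y)=\omega_{xy}/\pi(x)$. Its law and expectation in a fixed environment, when it starts from $x$, are $\bP_x$ and $\bE_x$. If $\omega_e\in\{0,1\}$, it is the simple random walk on the percolation cluster. The volume of its range is
\[
R_n=\#\{X_0,\dots,X_{n-1}\}.
\]
The walk is transient, by \cite{GKZ} and Rayleigh's monotonicity principle. Define the capacity of a site by
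\[
\cp(x)=\pi(x)\,\bP_x(X_t\ne x\text{ for all }t\ge1),
\]
and $\cp(x)=0$ if $x\notin\cC$. The environment seen from the walk is stationary and ergodic under $m^{-1}\pi(0)\PP$, see \cite{DFGW}. Counting each site at its last visit gives, almost surely,
\begin{equation}\label{eq:lln}
R_n/n\longrightarrow\kappa:=\EE[\cp(0)]/m>0 .
\end{equation}
We also recall the quenched invariance principle \cite{BP,Mat}: there is a deterministic $\sigma>0$ such that, for $\PP_0$-almost every $\omega$, the process $(X_{\lfloor ns\rfloor}/\sqrt n)_{s\ge0}$ converges in law under $\bP_0$ to $\sigma$ times a standard Brownian motion. Our subject is the event $\{R_n\le bn\}$ for $0<b<\kappa$, in a typical environment.

\subsection{Lower deviations of the range on the full lattice}

The following theorem was proved for the Wiener sausage by van den Berg, Bolthausen and den Hollander \cite{BBH}, and transferred to the lattice by Phetpradap \cite{Phe}.

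\begin{theorem}[Van den Berg, Bolthausen and den Hollander; Phetpradap]\label{thm:lattice}
If $\omega_e=1$ for all $e$, then for $0<b<\kappa$,
\[
\lim_{n\to\infty}n^{\frac2d-1}\log\bP_0(R_n\le bn)=-\inf\Big\{\frac1{2d}\|\nabla\phi\|_2^2\colon \|\phi\|_2=1,\ \int_{\R^d}(1-e^{-\kappa\phi^2})\le b\Big\}.
\]
\end{theorem}

The optimal strategy is known as the \emph{Swiss cheese}. The walk stays in a region of diameter of order $n^{1/d}$ and visits a positive fraction of its sites, but not all of them. The proofs fold the path onto a torus, condition on its positions along a sparse sequence of times, and compute the hitting probabilities of the resulting bridges. Folding has no counterpart in a fixed random environment, and the hitting probabilities then depend on the local geometry.

\subsection{Quenched large deviations}

For $u\ge0$, an integrable $\rho\colon\R^d\to[0,\infty)$ and $\phi\in H^1(\R^d)$, let
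\[
\Theta(u)=\EE\big[1-e^{-u\,\cp(0)/m}\big],\qquad \Gamma(\rho)=\int_{\R^d}\Theta(\rho(y))\,\dd y,\qquad J(\phi)=\frac{\sigma^2}2\|\nabla\phi\|_2^2,
\]
and define
\begin{equation}\label{eq:I}
I(b)=\inf\big\{J(\phi)\colon\phi\in H^1(\R^d),\ \|\phi\|_2=1,\ \Gamma(\phi^2)\le b\big\}.
\end{equation}
Small positive conductances create traps. We measure their frequency by
\begin{equation}\label{eq:nu}
\nu=k\,\liminf_{s\downarrow0}\frac{\log\PP(0<\omega_e\le s)}{\log s},\qquad
k=\begin{cases}1&\text{if }\PP(\omega_e=0)>0,\\ 4d-2&\text{otherwise.}\end{cases}
\end{equation}
Here $k$ is the number of small positive conductances needed to nearly cut an edge off from $\cC$. For percolation, and whenever the positive conductances are bounded away from zero, $\nu=\infty$.

\begin{theorem}[Quenched Swiss cheese]\label{thm:rate}
Assume $\nu>d(d-1)/2$. Then $\PP_0$-almost surely, for all $b\in(0,\kappa)$,
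\[
\lim_{n\to\infty}n^{\frac2d-1}\log\bP_0(R_n\le bn)=-I(b)\in(-\infty,0).
\]
In particular, this holds on the percolation cluster for all $d\ge3$ and all $p>p_c(d)$.
\end{theorem}

\begin{remark}
On the full lattice $\Theta(u)=1-e^{-\kappa u}$ and $\sigma^2=1/d$, so Theorem~\ref{thm:lattice} is a special case. In general, Jensen's inequality gives $\Theta(u)\le\vartheta(1-e^{-\kappa u/\vartheta})$ with $\vartheta=\PP(0\in\cC)$. For $u>0$ the inequality is strict unless $\cp(0)$ is constant under $\PP_0$. Thus the constraint in \eqref{eq:I} involves the whole law of the capacity, and not only the effective constants $\vartheta$ and $\kappa$.
\end{remark}

\subsection{Tube property}

From now on $N=n^{1/d}$. The rescaled occupation measure is
\[
\mu_n=\frac1n\sum_{t<n}\delta_{X_t/N}.
\]
A minimizing sequence for \eqref{eq:I} may lose mass, as already happens on the full lattice when $d\ge5$ \cite{BBH}. We therefore set $\Psi(\rho)=\kappa\int\rho-\Gamma(\rho)$ and define the set of minimizers by
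\[
\fM_b=\big\{\phi\in H^1(\R^d)\colon\phi\ge0,\ \|\phi\|_2\le1,\ \Psi(\phi^2)\ge\kappa-b,\ J(\phi)=I(b)\big\}.
\]
This set is invariant under translations. For a signed measure $\mu$, let $\|\mu\|_*$ be the supremum of $|\mu(A)|$ over all products $A\subset\R^d$ of intervals of length at most one. We identify densities with measures.

\begin{theorem}[Tube property]\label{thm:tube}
Assume $\nu>d(d-1)/2$. For all $b\in(0,\kappa)$ the set $\fM_b$ is not empty, and $\PP_0$-almost surely, for all such $b$ and all $\eps>0$,
\[
\limsup_{n\to\infty}n^{\frac2d-1}\log\bP_0\Big(\inf_{\phi\in\fM_b}\|\mu_n-\phi^2\|_*>\eps\ \Big|\ R_n\le bn\Big)<0 .
\]
\end{theorem}

Since the norm is uniform over $\R^d$, the theorem excludes a second droplet anywhere in space.

\subsection{The trapping regime}

At a cost of order $n^{1-2/d}$, the walk can travel a distance $n^{1-1/d}$ in search of a favourable environment. The deepest trap within that distance holds it for a time of about $n^{(d-1)/\nu}$. Staying in this trap is cheaper than the Swiss cheese when that time exceeds $n^{2/d}$, that is, when $\nu<d(d-1)/2$. Our last theorem makes this precise.

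\begin{theorem}[Trapping]\label{thm:trap}
Assume that the limit inferior in \eqref{eq:nu} is a limit and that $0<\nu\le d(d-1)/2$. Then $\PP_0$-almost surely, for all $b\in(0,\kappa)$,
\[
\bP_0(R_n\le bn)=\exp\big(-n^{\beta+o(1)}\big),\qquad\beta=\max\Big\{0,\frac{2\nu-d}{2\nu+d}\Big\}.
\]
\end{theorem}

\begin{remark}
We have $\beta<1-2/d$ when $\nu<d(d-1)/2$, so the threshold in Theorem~\ref{thm:rate} cannot be lowered. It lies strictly above the threshold $\nu=d/2$ found in \cite{BKM} for the local limit theorem of the constant speed walk among positive conductances. At $\nu=d(d-1)/2$ we obtain only the exponent. We do not address the case $d=2$ or the uniqueness of minimizers.
\end{remark}

We end with some comments on earlier work. On the full lattice, Asselah and Schapira \cite{AS1,AS2} studied smaller deviations and the folding of the conditioned walk, and Sznitman \cite{Szn} related the problem to random interlacements. Erhard and Poisat \cite{EP} proved a tube property for a skeleton of the lattice walk, using the compactification of Mukherjee and Varadhan \cite{MV}. We use their argument for excluding several droplets in Lemma~\ref{lem:var}. On the percolation cluster, Rau \cite{Rau} found the order $n^{d/(d+2)}$ of the logarithm of the Laplace transform of $R_n$, which concerns much smaller ranges. Quenched large deviations at speed $n$ are treated in \cite{BMO}. For positive conductances, K\"onig and Wolff \cite{KW} and Flegel, Heida and Slowik \cite{FHS} proved large deviation principles for rescaled local times. These hold in the weak topology, which does not control the range, and for a walk confined to a box around the origin. To our knowledge, no analogue of Theorem~\ref{thm:lattice} was known in a random environment, even for uniformly elliptic conductances.

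Our proof uses neither bridges nor a local limit theorem. A martingale identity expresses the range through block averages of the local times (Section~\ref{sec:range}). The qualitative invariance principle, applied on an intermediate time scale, bounds the Dirichlet form from below in the whole region that the walk can reach (Section~\ref{sec:upper}).

In Section~\ref{sec:main} we deduce Theorems~\ref{thm:rate} and~\ref{thm:tube} from three propositions. Section~\ref{sec:env} states the estimates on the environment, whose proofs are completed in Appendix~\ref{sec:app}. The three propositions are proved in Sections~\ref{sec:range}--\ref{sec:lower}, and Theorem~\ref{thm:trap} in Section~\ref{sec:trap}. Constants $c,C\in(0,\infty)$ may change from line to line and do not depend on the scales.

\section{Proof of Theorems~\ref{thm:rate} and~\ref{thm:tube}: Rate and tube property}\label{sec:main}

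Assume $\nu>d(d-1)/2$, set $L=\lceil N^{d-1}\log N\rceil$, and fix exponents
\begin{equation}\label{eq:theta}
\max\Big\{\frac d{2\nu},\frac2{d(d-1)}\Big\}<\theta_0<\theta_1<\theta_2<\frac1{d-1}.
\end{equation}
The intermediate space and time scales are
\begin{equation}\label{eq:scales}
r=\lceil L^{\theta_1}\rceil,\qquad\tau=\lceil L^{2\theta_2}\rceil .
\end{equation}
For large $n$ they satisfy $r^2\le\tau\le N^{2-c}$ and $r^d\ge N^{2+c}$. The sets $B_v=rv+\{0,\dots,r-1\}^d$, $v\in\Z^d$, are called \emph{blocks}. To a probability measure $\mu$ on $\Z^d$ we associate the probability density
\[
\rho[\mu](y)=(N/r)^d\,\mu(B_{\lfloor Ny/r\rfloor}),\qquad y\in\R^d,
\]
and we write $\rho_n=\rho[\frac1n\sum_{t<n}\delta_{X_t}]$. For $a,\eta>0$, let $\cU(a,\eta)$ be the set of probability densities $\rho$ for which there are a probability density $\rho'$ and a function $\phi\ge0$ with
\begin{equation}\label{eq:U}
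\|\phi\|_2=1,\qquad J(\phi)\le a+\eta,\qquad\|\rho-\rho'\|_\infty\le\eta,\qquad\|\rho'-\phi^2\|_1\le\eta .
\end{equation}
A sequence of events $E_n$ is \emph{negligible} if $N^{2-d}\log\bP_0(E_n)\to-\infty$. The next three statements hold $\PP_0$-almost surely, simultaneously for all values of their parameters.

\begin{proposition}[Approximation of the range]\label{pr:range}
For $\eta>0$, the events $\{|R_n/n-\Gamma(\rho_n)|>\eta\}$ are negligible.
\end{proposition}

\begin{proposition}[Upper bound for the profile]\label{pr:upper}
For $a,\eta>0$,
\[
\limsup_{n\to\infty}N^{2-d}\log\bP_0(\rho_n\notin\cU(a,\eta))\le-a .
\]
\end{proposition}

\begin{proposition}[Lower bound for the profile]\label{pr:lower}
For $\phi\in C_c^\infty(\R^d)$ with $\|\phi\|_2=1$, a bounded continuous function $W$ and $\eta>0$,
\[
\liminf_{n\to\infty}N^{2-d}\log\bP_0\Big(\Big|\int W\dd\mu_n-\int W\phi^2\Big|<\eta\Big)\ge-J(\phi).
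\]
\end{proposition}

We first study the variational problem. The function $\psi(u)=\kappa u-\Theta(u)$ is strictly convex, and
\begin{equation}\label{eq:psi}
\psi(0)=0,\qquad0\le\psi'(u)\le C\min\{1,u\}.
\end{equation}
Put $p=2+2/d$. By \eqref{eq:psi}, the map $\phi\mapsto\Psi(\phi^2)=\int\psi(\phi^2)$ is Lipschitz on bounded subsets of $L^p(\R^d)$.

\begin{lemma}[Compactness modulo translations]\label{lem:var}
Let $0<b<\kappa$. Then $0<I(b)<\infty$, and the following hold.
\begin{itemize}
\item[(a)] If $\|\phi\|_2\le1$, $\Psi(\phi^2)\ge\kappa-b$ and $\eta>0$, there is $\phi_1\in C_c^\infty$ with $\|\phi_1\|_2=1$, $\Gamma(\phi_1^2)<b$ and $J(\phi_1)\le J(\phi)+\eta$. In particular $J(\phi)\ge I(b)$.
\item[(b)] Suppose that $\phi_j\ge0$, $\|\phi_j\|_2=1$, $\limsup\Gamma(\phi_j^2)\le b$ and $\limsup J(\phi_j)\le I(b)$. Then, along a subsequence, $J(\phi_j)\to I(b)$ and suitable translates of $\phi_j$ converge in $L^p$ to an element of $\fM_b$.
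\end{itemize}
\end{lemma}

\begin{proof}
The dilation $\phi\mapsto s^{d/2}\phi(s\,\cdot)$ preserves the $L^2$ norm and multiplies $J$ by $s^2$. It turns $\Psi(\phi^2)$ into $\int s^{-d}\psi(s^d\phi^2)$. For $\phi\neq0$ this is continuous and strictly increasing in $s$, and it tends to $\kappa\|\phi\|_2^2$ as $s\to\infty$. Hence $I(b)<\infty$.

(a) Dilate $\phi$ with $s$ slightly above one, and multiply it by a constant slightly below one, so that both constraints become strict. Approximate the result in $H^1$ by a function in $C_c^\infty$. Finally, add a widely spread smooth function with disjoint support that carries the missing mass. This last step costs arbitrarily little energy and does not decrease $\Psi$.

(b) We use the profile decomposition of bounded sequences in $H^1(\R^d)$ \cite[Proposition 3.1]{HK}. Along a subsequence there are $\phi^i\in H^1$ and $y^i_j\in\R^d$, with $|y^i_j-y^{i'}_j|\to\infty$ for $i\ne i'$, such that
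\[
\lim_{K\to\infty}\limsup_{j\to\infty}\Big\|\phi_j-\sum_{i\le K}\phi^i(\cdot-y^i_j)\Big\|_p=0,\quad\sum_i\|\phi^i\|_2^2\le1,\quad\sum_iJ(\phi^i)\le\liminf_jJ(\phi_j).
\]
It follows that $\sum_i\Psi((\phi^i)^2)=\lim_j\Psi(\phi_j^2)\ge\kappa-b$, so some profile is non-zero. If two are, we merge them as in \cite[proof of Lemma 3.2]{EP}. Translate them so that their product is not zero, and let $\Phi=(\sum_i(\phi^i)^2)^{1/2}$. Then $\|\Phi\|_2\le1$, and $J(\Phi)\le I(b)$ by the convexity inequality for gradients \cite[Theorem 7.8]{LL}. Moreover $\Psi(\Phi^2)>\kappa-b$, because $\psi(u+u')>\psi(u)+\psi(u')$ for $u,u'>0$. A dilation of $\Phi$ with $s$ slightly below one contradicts (a).

So exactly one profile is non-zero, and it is the $L^p$ limit of translates of $\phi_j$. By (a) its energy equals $I(b)$. This proves (b). Applied to a minimizing sequence, (b) shows that $\fM_b\ne\emptyset$ and $I(b)>0$.
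\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:rate} and~\ref{thm:tube}]
\textbf{Step 1.} \emph{Lower bound.} By Lemma~\ref{lem:var}(a), there is $\phi\in C_c^\infty$ with $\|\phi\|_2=1$, $\Gamma(\phi^2)<b$ and $J(\phi)$ arbitrarily close to $I(b)$. The function $W=\Theta'(\phi^2)$ is bounded and Lipschitz. As $\Theta$ is concave,
\[
\Gamma(\rho_n)\le\Gamma(\phi^2)+\int W(\rho_n-\phi^2)=\Gamma(\phi^2)+\int W\dd\mu_n-\int W\phi^2+O(r/N).
\]
Propositions~\ref{pr:range} and~\ref{pr:lower} now give $\liminf N^{2-d}\log\bP_0(R_n\le bn)\ge-I(b)$.

\textbf{Step 2.} \emph{Upper bound.} By \eqref{eq:psi}, the conditions \eqref{eq:U} imply $|\Gamma(\rho)-\Gamma(\phi^2)|\le C_0\eta$ for a constant $C_0$. Fix $0<\eps<I(b)/2$. By Lemma~\ref{lem:var}(b), there is $\eta\in(0,\eps)$ with the following property. If $\phi\ge0$, $\|\phi\|_2=1$, $J(\phi)\le I(b)+2\eta$ and $\Gamma(\phi^2)\le b+(C_0+1)\eta$, then
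\begin{equation}\label{eq:stab}
J(\phi)\ge I(b)-\eps\quad\text{and}\quad\|\phi-\phi_*\|_p\le\eps\ \text{ for some }\phi_*\in\fM_b .
\end{equation}
Outside a negligible event, $R_n\le bn$ implies $\Gamma(\rho_n)\le b+\eta$. By \eqref{eq:stab}, this in turn implies $\rho_n\notin\cU(I(b)-2\eps,\eta)$. Proposition~\ref{pr:upper} completes the proof of Theorem~\ref{thm:rate}.

\textbf{Step 3.} \emph{Tube property.} By Step 1 and Propositions~\ref{pr:range} and~\ref{pr:upper}, conditionally on $R_n\le bn$ we have $\Gamma(\rho_n)\le b+\eta$ and $\rho_n\in\cU(I(b)+\eta,\eta)$, except with probability at most $\exp(-(\eta-o(1))N^{d-2})$. On this event, \eqref{eq:U} and \eqref{eq:stab} provide $\phi_*\in\fM_b$ with $\int_A|\rho_n-\phi_*^2|\le C\eps$ for all sets $A$ of volume at most $2^d$.

A box $A$ with sides at most one lies between two unions $A_1\subset A_2$ of cells $(r/N)(v+[0,1)^d)$, with $|A_2\setminus A_1|\le Cr/N$. We have $\mu_n(A_i)=\int_{A_i}\rho_n$. Also $\int_{A_2\setminus A_1}\phi_*^2\le CI(b)(r/N)^{2/d}$, by the H\"older and Sobolev inequalities. Hence $\|\mu_n-\phi_*^2\|_*\le C\eps+o(1)$, and $\eps$ is arbitrary.
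\end{proof}

\section{Estimates on the environment}\label{sec:env}

In this section we only assume $\nu>0$, and $L$ is an arbitrary large integer. We write $\ell=\lceil(\log L)^2\rceil$. A statement holds \emph{eventually} if, $\PP$-almost surely, it holds for all large $L$.

Let $Q_s(x)=\{y\in\Z^d\colon|y-x|_\infty\le s\}$ and $Q_s=Q_s(0)$. A cube of side $s$ is a translate of $\{0,\dots,s-1\}^d$, and $B^+=\bigcup_{x\in B}Q_{3\ell}(x)$. The scalar product and the norm of $\ell^2(\cC,\pi)$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. The Dirichlet form is
\[
\cE(f)=\sum_{\{x,y\}\subset\cC}\omega_{xy}(f(x)-f(y))^2=\langle f,(1-P)f\rangle,
\]
and $\cE_B(f)$ is the same sum restricted to the edges in $B$. We denote by $f_B$ the average of $f$ on $B$ with respect to $\pi$. Finally, $\pi_L(x)$ is defined like $\pi(x)$, with the condition $x\in\cC$ replaced by the existence of an open path from $x$ to the complement of $Q_\ell(x)$.

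\begin{lemma}[Spatial averages]\label{lem:avg}
Let $\eps>0$. For each $L$, let $(\xi_x)_{x\in\Z^d}$ be identically distributed functions of $\omega$, bounded by $\ell^C$. Assume that every subfamily with indices at mutual sup-distance at least $\varrho=\varrho(L)\in\mathbb N$ is independent. Then eventually the mean of $\xi$ on each cube in $Q_{4L}$ of side at least $\varrho L^\eps$ is within $1/\ell$ of $\EE[\xi_0]$.
\end{lemma}

\begin{proof}
Split the cube into residue classes modulo $\varrho$. Each class carries at least $cL^{\eps d}$ independent variables. Apply Hoeffding's inequality, a union bound over polynomially many cubes and classes, and the Borel--Cantelli lemma.
\end{proof}

\begin{lemma}[Poincar\'e inequality]\label{lem:poincare}
Let $\theta>d/(2\nu)$. Eventually the following hold.
\begin{itemize}
\item[(i)] All positive conductances in $Q_{5L}$ are at least $L^{-C}$, and $\pi=\pi_L$ on $Q_{5L}$.
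\item[(ii)] Uniformly over cubes $B\subset Q_{3L}$ of side $s\ge L^\theta$, we have $\pi(B)=(m+o(1))s^d$ and, for all $f$,
\[
\sum_{x\in B}\pi(x)(f(x)-f_B)^2\le Cs^2\cE_{B^+}(f).
\]
\end{itemize}
\end{lemma}

\begin{lemma}[A rough Harnack inequality]\label{lem:harnack}
Eventually the following holds. Let $3\ell\le s\le L$ be an integer and $x,y\in\cC\cap Q_L$. Let $h\ge0$ satisfy $Ph\le(1+s^{-2})h$ at all sites of $\cC$ within sup-distance $7s$ of the segment from $x$ to $y$. Then
\[
h(y)\le\exp\big(\ell^C(1+|x-y|/s)\big)\,h(x).
\]
\end{lemma}

The last two lemmas are proved in Appendix~\ref{sec:app}. We record two consequences of Lemma~\ref{lem:poincare}. Let $\Pi_s$ be the orthogonal projection that replaces $f$ by $f_B$ on each cube $B=sv+\{0,\dots,s-1\}^d$. Summing (ii) over these cubes shows that, for $f$ supported in $Q_{2L}$ and $L^\theta\le s\le L$,
\begin{equation}\label{eq:nash}
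\|f-\Pi_sf\|^2\le Cs^2\cE(f),\qquad\|\Pi_sf\|^2\le Cs^{-d}\Big(\sum_x\pi(x)|f(x)|\Big)^2 .
\end{equation}
Next, the Carne--Varopoulos bound \cite{Car} states that
\[
\bP_x(X_t=y)\le2\sqrt{\pi(y)/\pi(x)}\;e^{-|x-y|_\infty^2/(2t)}.
\]
Together with (i), it gives for $x\in\cC\cap Q_{4L}$ and $t\le L^2$,
\begin{equation}\label{eq:CV}
\bP_x\Big(\max_{j\le t}|X_j-x|_\infty>a\Big)\le L^Ce^{-a^2/(2t)} .
\end{equation}
In particular, with $L$ as in Section~\ref{sec:main}, leaving $Q_L$ by time $n$ is negligible.

\section{Proof of Proposition~\ref{pr:range}: Approximation of the range}\label{sec:range}

\subsection{One time interval}

The result of this subsection is also needed for Theorem~\ref{thm:trap}. We therefore replace \eqref{eq:theta} by the weaker condition
\begin{equation}\label{eq:theta2}
d/(2\nu)<\theta_0<\theta_1<\theta_2<\min\{1,d\theta_0/2\},
\end{equation}
and keep \eqref{eq:scales}. Let $t_0=\lceil L^{\theta_0}\rceil^2\ell$ and $\varrho=\lceil\sqrt{t_0}\log L\rceil$. Define local versions of the escape probability and the capacity by
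\[
\es(x)=\bP_x\big(X_t\in Q_\varrho(x)\setminus\{x\}\text{ for }1\le t\le t_0\big),\qquad\cp_L(x)=\pi(x)\es(x).
\]
Write $B(x)$ for the block containing $x$, and $T_i=[(i-1)\tau,i\tau)$. Let $\chi_i(x)$ be the indicator that $x$ is visited during $T_i$, and let
\[
u_i(x)=\frac1{mr^d}\,\#\{t\in T_i\colon X_t\in B(x)\}.
\]
We always have $\sum_x(\chi_i+\cp_L\,u_i)(x)\le C\tau$.

\begin{lemma}\label{lem:block}
Almost surely, the following hold as $L\to\infty$.
\begin{itemize}
\item[(a)] Uniformly over blocks $B\subset Q_{3L}$ and $u>0$,
\[
r^{-d}\sum_{x\in B}\big(1-e^{-u\,\cp_L(x)/m}\big)=\Theta(u)+o(1)\,u,\qquad r^{-d}\sum_{x\in B}\cp_L(x)=m\kappa+o(1).
\]
\item[(b)] Uniformly over $z\in\cC\cap Q_L$ and $V\colon\Z^d\to[0,1]$,
\[
\bE_z\Big[\sum_xV(x)\big(\chi_1(x)-\cp_L(x)u_1(x)\big)\Big]=o(\tau).
\]
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Step 1.} \emph{Proof of (a).} We may replace $\pi$ by $\pi_L$. Then $\cp_L(x)$ depends only on the edges in $Q_{\varrho+1}(x)$, and $\varrho\le rL^{-c}$. By \eqref{eq:CV}, $\cp_L(0)\to\cp(0)$ almost surely. By Lemma~\ref{lem:avg}, the mean of each power $\cp_L^j$ on $B$ converges to $\EE[\cp(0)^j]$, uniformly in $B$. The functions $a\mapsto(1-e^{-ua/m})/u$, $u>0$, form a bounded equicontinuous family on $[0,2d]$. They can therefore be approximated, to any given uniform precision, by finitely many polynomials. This gives (a).

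\textbf{Step 2.} \emph{Heat kernel.} We apply Nash's argument at a single scale $s\in[L^{\theta_0},L]$. Let $\hat P$ be the kernel of the walk killed outside $Q_{2L}$. Fix a starting point $x\in\cC\cap Q_{2L}$ and set
\[
p_t(y)=\hat P^t(x,y)/\pi(y),\qquad f_t=p_t+p_{t+1},\qquad a_t=\|p_t\|^2 .
\]
By reversibility $p_{t+1}=\hat Pp_t$. Since $(1+\lambda)^2(1-\lambda)\le2(1-\lambda^2)$ on $[-1,1]$, we have $\cE(f_t)\le2(a_t-a_{t+1})$. Hence, by \eqref{eq:nash},
\[
a_t\le\|f_t\|^2\le Cs^2(a_t-a_{t+1})+Cs^{-d}.
\]
As long as $a_t\ge2Cs^{-d}$, this gives $a_{t+1}\le(1-cs^{-2})a_t$. Since $a_0\le L^C$ and $a_t$ is non-increasing, $a_t\le Cs^{-d}$ for $t\ge s^2\ell/3$. Using $p_t(x)=\langle p_{\lfloor t/2\rfloor},p_{\lceil t/2\rceil}\rangle$, we obtain
\begin{equation}\label{eq:hk}
\sup_{t\ge s^2\ell}\hat P^t(x,x)\le Cs^{-d},\qquad\sum_{t\ge s^2\ell}\cE(f_t)\le Cs^{-d}.
\end{equation}

\textbf{Step 3.} \emph{Last visits.} Let $x\in\cC\cap Q_{3L/2}$ and $t_0\le t\le\tau$. By \eqref{eq:CV}, and by \eqref{eq:hk} with $s=\lceil L^{\theta_0}\rceil$,
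\[
\big|\bP_x(X_j\ne x\text{ for }1\le j\le t)-\es(x)\big|\le o(1)+C\tau L^{-d\theta_0}=o(1).
\]
Let $A$ be the union of the blocks that meet $Q_{\sqrt\tau\log L}(z)$. Then $A\subset Q_{3L/2}$, and the walk from $z$ stays in $A$ up to time $\tau$ with probability $1-o(1)$. Set $W=V\,\es\,\one_A$, and take $z$ as the starting point in Step 2. Counting each site at its last visit in $T_1$, and using $t_0=o(\tau)$, we get
\[
\bE_z\Big[\sum_xV\chi_1\Big]=\sum_{t<\tau}\langle p_t,W\rangle+o(\tau).
\]
Since $\pi(B)=(m+o(1))r^d$ for the blocks in $A$, we also have
\[
\bE_z\Big[\sum_xV\cp_L\,u_1\Big]=\sum_{t<\tau}\langle p_t,\Pi_rW\rangle+o(\tau).
\]

\textbf{Step 4.} \emph{Averaging over blocks.} Take $s=\lceil\sqrt\tau/\ell\rceil$, so that $s^2\ell=o(\tau)$. Up to $o(\tau)$, the difference of the last two displays is
\[
\frac12\sum_{s^2\ell\le t<\tau}\langle f_t,W-\Pi_rW\rangle=\frac12\sum_{s^2\ell\le t<\tau}\langle f_t-\Pi_rf_t,W\rangle .
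\]
We have $\|W\|\le C(\sqrt\tau\log L)^{d/2}$. By \eqref{eq:nash}, \eqref{eq:hk} and the Cauchy--Schwarz inequality, the sum is bounded in absolute value by
\[
Cr\sqrt\tau\,s^{-d/2}\|W\|\le r\sqrt\tau\,\ell^C=o(\tau).\qedhere
\]
\end{proof}

\subsection{Conclusion}

We return to the scales of Section~\ref{sec:main}. Discarding fewer than $\tau$ steps changes $R_n/n$ and $\Gamma(\rho_n)$ by $O(\tau/n)$, so we may assume that $n=M\tau$ with $M$ an integer. Let $Y_i(x)$ be the indicator that $x$ is not visited before $T_i$, and put
\[
U_i=\sum_{i<j\le M}u_j,\qquad w_i=e^{-\cp_L\,U_i},\qquad0\le i\le M.
\]
Then $Y_{i+1}=Y_i(1-\chi_i)$, $w_{i-1}=w_ie^{-\cp_L\,u_i}$ and $Y_1=w_M=1$. At every site we have the telescoping identity
\[
Y_{M+1}-w_0=\sum_{i=1}^M(Y_{i+1}w_i-Y_iw_{i-1})=\sum_{i=1}^MY_iw_i\big(1-e^{-\cp_L\,u_i}-\chi_i\big).
\]
Sum it over $x$. Since $u_i\le C\tau r^{-d}=o(1)$, we find
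\begin{equation}\label{eq:tele}
\sum_x(1-w_0)-R_n=\sum_{i=1}^M\sum_xY_iw_i(\cp_L\,u_i-\chi_i)+o(n).
\end{equation}
We work on the event that the walk stays in $Q_L$. Since $U_0(x)=\rho_n(x/N)/m$, Lemma~\ref{lem:block}(a) shows that the left-hand side of \eqref{eq:tele} equals $n\Gamma(\rho_n)-R_n+o(n)$.

The weights $w_i$ depend on the future of the walk, but after rounding they take few values. Fix $\delta>0$ and replace $U_i$ by $\bar U_i=\delta\lfloor U_i/\delta\rfloor$. This changes the right-hand side of \eqref{eq:tele} by at most $C\delta n$. The array $(\bar U_i)$ is constant on blocks, and is encoded by placing $(\bar U_{i-1}(B)-\bar U_i(B))/\delta$ marks on each pair $(B,i)$. There are at most $L^C$ pairs and at most $n/(\delta mr^d)$ marks in total. So the number of possible arrays is at most
\[
\exp\big(C\delta^{-1}nr^{-d}\log L\big)=\exp\big(o(N^{d-2})\big).
\]

Fix one such array, regarded now as deterministic, and let
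\[
\xi_i=\one_{\{X_{(i-1)\tau}\in Q_L\}}\sum_xY_i\,e^{-\cp_L\,\bar U_i}(\cp_L\,u_i-\chi_i).
\]
Then $|\xi_i|\le C\tau$. By the Markov property and Lemma~\ref{lem:block}(b), the conditional mean of $\xi_i$ given the path up to time $(i-1)\tau$ is $o(\tau)$, uniformly. Azuma's inequality yields
\[
\bP_0\Big(\Big|\sum_{i\le M}\xi_i\Big|>\delta n\Big)\le2e^{-c\delta^2M}.
\]
As $M\ge N^{d-2+c}$, the union of these events over all arrays is negligible. Taking $\delta$ small proves Proposition~\ref{pr:range}.\qed

\section{Proof of Proposition~\ref{pr:upper}: Upper bound for the profile}\label{sec:upper}

\subsection{Comparison of Dirichlet forms}

The next lemma is the homogenization step. It applies wherever the mass of $f$ is located in $Q_L$.

\begin{lemma}\label{lem:compare}
Almost surely, for all $a,\eta>0$, the following holds for large $n$. If $f\ge0$ is supported in $\cC\cap Q_L$, $\|f\|=1$ and $N^2\cE(f)\le a$, then there is $\phi\ge0$ with
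\[
\|\phi\|_2=1,\qquad J(\phi)\le N^2\cE(f)+\eta,\qquad\|\rho[\pi f^2]-\phi^2\|_1\le\eta .
\]
\end{lemma}

\begin{proof}
Let $g(v)=f_{B_v}$, with $g(v)=0$ if $B_v$ misses $Q_L$. Write $\nabla_zg=g(\cdot+z)-g$ and $H=r^{2-d}\cE(f)$, and let $|\cdot|_2$ be the norm of $\ell^2(\Z^d)$. Two adjacent blocks lie in a cube of side $2r$, so Lemma~\ref{lem:poincare} gives
\begin{equation}\label{eq:gradg}
|\nabla_zg|_2^2\le C|z|^2H,\qquad z\in\Z^d .
\end{equation}
We have to recover the sharp constant. Fix a large integer $A$ and let $t=Ar^2$. The constants $C$ below do not depend on $A$, and the terms $o(1)$ refer to $n\to\infty$ with $A$ fixed.

\textbf{Step 1.} \emph{Most blocks are good.} Let $q$ be the law of $\lfloor U+\sigma\sqrt AZ\rfloor$, where $U$ is uniform on $[0,1)^d$ and $Z$ is an independent standard Gaussian vector. The coordinates are independent, and the conditional mean given $Z$ is $\sigma\sqrt AZ$. So they are centred with variance at least $\sigma^2A$, and there is a finite set $S\subset\Z^d$ such that
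\begin{equation}\label{eq:q}
\sum_{z\in S}q(z)(z\cdot\xi)^2\ge(A-1)\sigma^2|\xi|^2,\qquad\xi\in\R^d .
\end{equation}
Define
\[
F(v,z)=r^{-d}\sum_{x\in B_v}\pi_L(x)\,\bP_x\Big(X_t\in B_{v+z},\ \max_{j\le t}|X_j-x|_\infty\le r\log L\Big).
\]
Convergence in law to a Gaussian vector is uniform over products of intervals. By the invariance principle, stationarity and dominated convergence, $F(0,z)$ therefore differs by $o(1)$ in $L^1(\PP)$ from
\[
r^{-d}\sum_{x\in B_0}\pi(x)\operatorname{Prob}\big(\lfloor x/r+\sigma\sqrt AZ\rfloor=z\big).
\]
By the ergodic theorem, this converges to $mq(z)$.

Call $v$ \emph{good} if $F(v,z)\ge(1-1/A)mq(z)$ for all $z\in S$, and \emph{bad} otherwise. The probability of being bad tends to zero, and the range of dependence in $v$ is $O(\log L)$. Let $w=\lceil L^{\theta_2-\theta_1}\rceil$, so that $wr=o(N)$. By Lemma~\ref{lem:avg}, the proportion of bad indices is $o(1)$, uniformly over all cubes of side $w$ in $Q_{4L}$.

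\textbf{Step 2.} \emph{Energy on good blocks.} Since $1-\lambda^t\le t(1-\lambda)$ on $[-1,1]$,
\[
\sum_{x,y}\pi(x)P^t(x,y)(f(x)-f(y))^2=2\langle f,(1-P^t)f\rangle\le2Ar^2\cE(f).
\]
Both marginals of $\pi(x)P^t(x,y)$ are $\pi$. Replacing $f$ by $\Pi_rf$ thus changes the square root of the left-hand side by at most $2\|f-\Pi_rf\|\le Cr\cE(f)^{1/2}$. Keeping only the pairs $x\in B_v$, $y\in B_{v+z}$ with $v$ good and $z\in S$, we obtain
\begin{equation}\label{eq:good}
m\sum_{z\in S}q(z)\,|\one_{\mathrm{good}}\nabla_zg|_2^2\le2A(1+CA^{-1/2})H .
\end{equation}

\textbf{Step 3.} \emph{Smoothing.} Let $\zeta$ be the uniform probability on $\{0,\dots,w-1\}^d$, and $g_1=\zeta*g$. By the Cauchy--Schwarz inequality and Step 1,
\[
\big(\zeta*(\one_{\mathrm{bad}}\nabla_zg)\big)^2\le(\zeta*\one_{\mathrm{bad}})\,\big(\zeta*(\nabla_zg)^2\big)=o(1)\,\zeta*(\nabla_zg)^2,\qquad z\in S .
\]
With \eqref{eq:gradg}, this gives $|\nabla_zg_1|_2\le|\one_{\mathrm{good}}\nabla_zg|_2+o(\sqrt H)$. So for large $n$, \eqref{eq:good} also holds with $\nabla_zg_1$ in place of $\one_{\mathrm{good}}\nabla_zg$.

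Let $\hat g_1(\xi)=\sum_vg_1(v)e^{-i\xi\cdot v}$ and define the real function
\[
G(y)=(2\pi)^{-d}\int_{|\xi|\le1/w}\hat g_1(\xi)e^{i\xi\cdot y}\,\dd\xi,\qquad y\in\R^d .
\]
For $|\xi|\le1/w$ and $z\in S$ we have $|e^{i\xi\cdot z}-1|^2=(1+o(1))(\xi\cdot z)^2$. Plancherel's identity and \eqref{eq:q} now give
\begin{equation}\label{eq:G}
mJ(G)\le(1+CA^{-1/2})H .
\end{equation}
Moreover, each of the norms $|g-g_1|_2$, $|g_1-G|_2$ and $|G-G(\cdot+y)|_2$, for $y\in[0,1)^d$, is at most $Cw\sqrt H$. For the first this follows from \eqref{eq:gradg}, and for the other two from \eqref{eq:gradg} and Plancherel's identity. Integrating over $y$, we get
\begin{equation}\label{eq:close}
\|G-g(\lfloor\cdot\rfloor)\|_{L^2(\R^d)}^2\le Cw^2H .
\end{equation}

\textbf{Step 4.} \emph{Rescaling.} Set $\phi_0(y)=\sqrt{mN^d}\,|G(Ny/r)|$ and $\bar f(y)=\sqrt{mN^d}\,g(\lfloor Ny/r\rfloor)$. By \eqref{eq:G} and \eqref{eq:close},
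\[
J(\phi_0)\le(1+CA^{-1/2})N^2\cE(f),\qquad\|\phi_0-\bar f\|_2^2\le C(wr)^2\cE(f)=o(1).
\]
Finally,
\[
\|\rho[\pi f^2]-\bar f^2\|_1=\sum_v\Big|\sum_{B_v}\pi f^2-mr^dg(v)^2\Big|\le\|f-\Pi_rf\|^2+o(1)\|\Pi_rf\|^2=o(1).
\]
Thus $\phi=\phi_0/\|\phi_0\|_2$ has the required properties when $A$, and then $n$, are large.
\end{proof}

\subsection{Exponential moments and conclusion}

For a finite set $\Lambda\subset\cC$ containing $0$ and $V\colon\Lambda\to\R$, let
\[
\lambda_\Lambda(V)=\max\big\{\langle f,Vf\rangle-\cE(f)\colon f\ge0\text{ supported in }\Lambda,\ \|f\|=1\big\}.
\]
Let $P_\Lambda$ be the kernel of the walk killed outside $\Lambda$, and $T=e^{V/2}P_\Lambda e^{V/2}$. We have the classical bound
\begin{equation}\label{eq:FK}
\bE_0\Big[e^{\sum_{t<n}V(X_t)};\ X_t\in\Lambda\text{ for }t<n\Big]\le e\sqrt{\pi(\Lambda)/\pi(0)}\;e^{n\lambda_\Lambda(V)} .
\end{equation}
To check it, subtract a constant from $V$ so that $\lambda_\Lambda(V)=0$. Testing with functions supported at one site gives $V\le1$. For $f\ge0$ we have
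\[
\langle f,P_\Lambda f\rangle=\|f\|^2-\cE(f)\le\langle f,(1-V)f\rangle\le\|e^{-V/2}f\|^2 .
\]
Since $T$ is self-adjoint with non-negative entries, its norm is at most one. The expectation in \eqref{eq:FK} equals $e^{V(0)/2}(T^{n-1}e^{V/2})(0)$, and the bound follows.

Take $\Lambda=\cC\cap Q_L$. The map $\mathcal I(\mu)=\cE(\sqrt{\mu/\pi})$ is convex and continuous on the probability measures on $\Lambda$, and $\lambda_\Lambda$ is its Legendre transform. For a closed convex set $\mathcal K$ of such measures, the minimax theorem gives
\[
\sup_V\inf_{\mu\in\mathcal K}\Big(\int V\dd\mu-\lambda_\Lambda(V)\Big)=\inf_{\mathcal K}\mathcal I .
\]
By Chebyshev's inequality and \eqref{eq:FK},
\begin{equation}\label{eq:convex}
\bP_0\Big(\frac1n\sum_{t<n}\delta_{X_t}\in\mathcal K\Big)\le L^C\exp\Big(-n\inf_{\mathcal K}\mathcal I\Big).
\end{equation}

Suppose that the walk stays in $Q_L$. The rounded profile $\bar\rho=\eta\lfloor\rho_n/\eta\rfloor$ is encoded by at most $n/(\eta r^d)$ marks placed on blocks, so it takes $\exp(o(N^{d-2}))$ possible values. For each value, let
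\[
\mathcal K=\{\mu\colon\bar\rho\le\rho[\mu]\le\bar\rho+\eta\}.
\]
If some $\mu\in\mathcal K$ has $N^2\mathcal I(\mu)\le a$, then by Lemma~\ref{lem:compare} every $\rho_n$ with this rounding lies in $\cU(a,\eta)$, with $\rho'=\rho[\mu]$. Otherwise, \eqref{eq:convex} bounds the probability of this value by $L^Ce^{-aN^{d-2}}$. A union bound proves Proposition~\ref{pr:upper}.\qed

\section{Proof of Proposition~\ref{pr:lower}: Lower bound for the profile}\label{sec:lower}

As in \cite{KW,FHS}, we compute exponential moments in a box. Let $O=(-R,R)^d$, with $R\in\mathbb N$, contain the support of $\phi$, and let $\Lambda=\cC\cap NO$. For $V\in C(\bar O)$, set $V_N=N^{-2}V(\cdot/N)$ and
\[
Z_j(x)=\bE_x\Big[e^{\sum_{t<j}V_N(X_t)};\ X_t\in\Lambda\text{ for }t<j\Big].
\]
Let $\mathcal H=\frac{\sigma^2}2\Delta+V$ on $O$, with Dirichlet boundary condition, and let $\lambda(V)$ be its largest eigenvalue. We claim that $\PP_0$-almost surely,
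\begin{equation}\label{eq:free}
\lim_{n\to\infty}N^{2-d}\log Z_n(0)=\lambda(V).
\end{equation}
Both $N^{2-d}\log Z_n(0)$ and $\lambda(V)$ are $1$-Lipschitz in $V$ for the uniform norm. So the null set can be chosen independently of $R$ and $V$.

\textbf{Step 1.} \emph{Upper bound in \eqref{eq:free}.} By \eqref{eq:FK}, it suffices to bound $\limsup N^2\lambda_\Lambda(V_N)$. Let $f_n$ be maximizers along a subsequence realizing this limit. We may assume that $N^2\cE(f_n)$ is bounded, since otherwise the limit is $-\infty$. Lemma~\ref{lem:compare} provides normalized functions $\phi_n$ with
\[
J(\phi_n)\le N^2\cE(f_n)+o(1),\qquad\|\rho[\pi f_n^2]-\phi_n^2\|_1\to0 .
\]
The density $\rho[\pi f_n^2]$ vanishes outside an $o(1)$-neighbourhood of $O$. By Rellich's theorem, a subsequence of $\phi_n$ converges in $L^2(\R^d)$, and weakly in $H^1$, to a normalized $\phi_\infty\in H^1_0(O)$. Hence the limit superior is at most $\int V\phi_\infty^2-J(\phi_\infty)\le\lambda(V)$.

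\textbf{Step 2.} \emph{Lower bound from some starting point.} Fix $\varphi\in C_c(O)$ with $\varphi\ge0$ and $\|\varphi\|_2=1$. Let $f=\varphi(\cdot/N)$, $t=2\lceil N^2/2\rceil$ and $T=e^{V_N/2}P_\Lambda e^{V_N/2}$. For $y\in O$, put
\[
K_n(y)=\bE_0\Big[\varphi(y+X_t/N)\,e^{N^{-2}\sum_{j<t}V(y+X_j/N)};\ y+X_j/N\in O\text{ for }j\le t\Big].
\]
By the invariance principle and the Feynman--Kac formula, $K_n(y_n)\to e^{\mathcal H}\varphi(y)$ whenever $y_n\to y\in O$. The bounded random variables
\[
\delta_n(\omega)=\pi(0)\sup_{y\in\operatorname{supp}\varphi}|K_n(y)-e^{\mathcal H}\varphi(y)|
\]
thus tend to zero almost surely. Apply the ergodic theorem to $\sup_{n\ge n_0}\delta_n$ and let $n_0\to\infty$. This shows that the mean of the translates of $\delta_n$ over $NO$ also tends to zero almost surely. Consequently $\|f\|^2\sim mN^d$ and
\[
\langle f,T^tf\rangle/\|f\|^2\longrightarrow\int\varphi\,e^{\mathcal H}\varphi=:e^{\lambda_\varphi}.
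\]
Let $n'\in\{n,n+1\}$ be even. Jensen's inequality for the spectral measure of $T$ gives
\[
C\max_{x\in\operatorname{supp}f}Z_n(x)\ge\frac{\langle f,T^{n'}f\rangle}{\|f\|^2}\ge\Big(\frac{\langle f,T^tf\rangle}{\|f\|^2}\Big)^{n'/t}=\exp\big(N^{d-2}(\lambda_\varphi+o(1))\big).
\]

\textbf{Step 3.} \emph{Moving the starting point to the origin.} On $\Lambda$ we have $e^{V_N}PZ_n=Z_{n+1}\le e^{\|V_N\|_\infty}Z_n$, so $PZ_n\le(1+CN^{-2})Z_n$ there. Lemma~\ref{lem:harnack} applies to $h=Z_n$ with $s=\lfloor\eps N\rfloor$, for $\eps$ small depending on $V$ and $\varphi$. It gives
\[
Z_n(0)\ge e^{-\ell^C}\max_{x\in\operatorname{supp}f}Z_n(x).
\]
As $\varphi$ approaches the principal eigenfunction of $\mathcal H$ in $L^2$, $\lambda_\varphi$ tends to $\lambda(V)$. This proves \eqref{eq:free}.

\textbf{Step 4.} \emph{Conclusion.} The map $u\mapsto\lambda(uW)$ is finite and differentiable on $\R$, because the eigenvalue is simple and isolated. Apply the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} to $\int W\dd\mu_n$, under $\bP_0$ conditioned on staying in $\Lambda$. Together with \eqref{eq:free} for $V=0$, it shows that the limit inferior in Proposition~\ref{pr:lower} is at least
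\[
-\sup_{u\in\R}\Big(u\int W\phi^2-\lambda(uW)\Big).
\]
By the Rayleigh--Ritz formula, this is at least $-J(\phi)$.\qed

\section{Proof of Theorem~\ref{thm:trap}: Trapping}\label{sec:trap}

Fix a small $\eps>0$.

\textbf{Step 1.} \emph{Upper bound.} If $\beta=0$, it suffices that $\bP_0(R_n\le bn)\to0$, which follows from \eqref{eq:lln}. Let $\beta>0$ and $L=\lceil n^{(1+\beta)/2}\rceil$. Then
\[
\frac d{2\nu}<1,\qquad L^{d/(2\nu)}\sim n^{(1-\beta)/2},\qquad\frac{d(1-\beta)}2\ge1,
\]
the last inequality because $\nu\le d(d-1)/2$. Choose exponents satisfying \eqref{eq:theta2} and close to $d/(2\nu)$. Then $\tau\le n^{1-\beta+\eps}$ and $r^d/n\to\infty$.

At most $n$ sites have been visited at any time up to $n$. By Lemma~\ref{lem:block}(a), the sum of $\cp_L$ over the unvisited sites of each block in $Q_{3L}$ is therefore $(m\kappa+o(1))r^d$. Apply Lemma~\ref{lem:block}(b) with $V$ the indicator of the unvisited sites. If $X_{(i-1)\tau}\in Q_L$, the number of new sites found during $T_i$ has conditional mean at least $(\kappa-o(1))\tau$. This number lies in $[0,\tau]$. Since $b<\kappa$, Azuma's inequality and \eqref{eq:CV} give
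\[
\bP_0(R_n\le bn)\le e^{-cn/\tau}+L^Ce^{-L^2/(2n)}\le\exp(-cn^{\beta-\eps}).
\]

\textbf{Step 2.} \emph{Existence of a trap.} Now let $\beta\ge0$ and
\[
L=\lceil n^{(1+\beta)/2-\eps}\rceil,\qquad s=\lceil n^{(1-\beta)/2-\eps}\rceil,\qquad\delta=L^{-d/\nu+\eps}.
\]
Since $(1+\beta)d/(2\nu)\ge1-\beta$, we have $\delta\le n^{\beta-1+C\eps}$. Fix $\alpha>0$ with $\PP(\omega_e\ge\alpha)>0$. Call $y$ a \emph{trap} if $\pi_L(y)>0$, the edge $\{y,y+e_1\}$ has conductance at least $\alpha$, and the $4d-2$ edges adjacent to it have conductance at most $\delta$.

This event has probability at least $\delta^{\nu+o(1)}$. If $k=4d-2$, this is immediate. If $k=1$, close $4d-3$ of the adjacent edges, give $\{y-e_1,y\}$ a conductance in $(0,\delta]$, and connect $y-e_1$ to infinity in the half-space $\{x\colon x_1<y_1\}$. The last event has positive probability by \cite[Theorem 7.2]{Gri}.

Being a trap depends only on the edges in $Q_{\ell+1}(y)$, so $Q_L$ offers at least $L^d\ell^{-C}$ independent trials. As $L^d\delta^\nu=L^{\eps\nu}$, there is eventually a trap $y\in Q_L$. It belongs to $\cC$ by Lemma~\ref{lem:poincare}(i).

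\textbf{Step 3.} \emph{Reaching the trap.} Let $H_y=\inf\{t\ge0\colon X_t=y\}$ and
\[
h(x)=\bE_x\big[(1+s^{-2})^{-H_y}\big].
\]
Then $h(y)=1$ and $Ph\le(1+s^{-2})h$ on $\cC$. Lemma~\ref{lem:harnack} gives $h(0)\ge\exp(-n^\beta\ell^C)$. On the other hand, $(1+s^{-2})^{-bn/2}\le\exp(-cn^{\beta+2\eps})$. Hence $\bP_0(H_y\le bn/2)\ge h(0)/2$ for large $n$.

From $y$, the walk stays on the edge $\{y,y+e_1\}$ for $n$ steps with probability at least $(1-C\delta)^n$. If both events occur, then $R_n\le bn/2+2$. So for large $n$,
\[
\bP_0(R_n\le bn)\ge\exp(-n^{\beta+C\eps}).
\]
Letting $\eps\to0$ completes the proof.\qed

\appendix

\section{Proof of Lemmas~\ref{lem:poincare} and~\ref{lem:harnack}}\label{sec:app}

For percolation clusters, Poincar\'e and Harnack inequalities on large balls are due to Barlow \cite{Bar}. We need versions that tolerate traps and hold throughout $Q_L$. We obtain them by extending functions from $\cC$ to $\Z^d$, in the spirit of the coarsening of Armstrong and Dario \cite{AD}.

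\subsection{Extension to the lattice}

Call an edge \emph{strong} if $\omega_e\ge\alpha$. For small $\alpha>0$, which we now fix, the strong edges are supercritical and have an infinite cluster $\cC_\alpha\subset\cC$. The components of $\cC\setminus\cC_\alpha$ are called \emph{holes}. Each of the following events has probability at most $Ce^{-ct}$.
\begin{enumerate}
\item The open cluster, or the strong cluster, of $0$ is finite with diameter at least $t$ \cite[Section 8.4]{Gri}.
\item $\cC_\alpha$ misses $Q_t$. This follows from percolation in slabs \cite[Theorem 7.2]{Gri}.
\item Two sites of $\cC_\alpha\cap Q_t$ are not joined by a strong path of length at most $Ct$. This follows from the bound on chemical distances in \cite[Theorem 1.1]{AP}, by joining both to a site of $\cC_\alpha$ on the boundary of $Q_{2t}$.
\item The origin lies in a hole of diameter at least $t$ \cite[Proposition 2.3]{BP}.
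\end{enumerate}

Let $[x]$ be a site of $\cC_\alpha$ closest to $x$ in the sup norm, with ties broken in a translation covariant way. Let $D(x)$ be the least integer $t\ge1$ such that, for every $y\sim x$, a strong path inside $Q_t(x)$ joins $[x]$ to $[y]$. By (2) and (3), $D(0)$ has an exponential tail. So eventually $D\le\ell$ on $Q_{4L}$. By (4), eventually all holes that meet $Q_{4L}$ have diameter at most $\ell$.

For $f\colon\cC\to\R$, let $\tilde f(x)=f([x])$ and $|\nabla\tilde f|(x)=\max_{y\sim x}|\tilde f(y)-\tilde f(x)|$. The Cauchy--Schwarz inequality along a self-avoiding strong path gives
\[
|\nabla\tilde f|^2(x)\le CD(x)^d\,\cE_{Q_{D(x)}(x)}(f).
\]
For a fixed edge, the sum of $D(x)^{-d-1}$ over all $x$ such that $Q_{D(x)}(x)$ contains it is at most $C\sum_x(1+|x|)^{-d-1}<\infty$. Therefore, for $B\subset Q_{4L}$,
\begin{equation}\label{eq:ext}
\sum_{x\in B}D(x)^{-2d-1}|\nabla\tilde f|^2(x)\le C\cE_{B^+}(f).
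\end{equation}

\subsection{Proof of Lemma~\ref{lem:poincare}}

Part (i) follows from $\nu>0$, from (1) and from the Borel--Cantelli lemma. The estimate on $\pi(B)$ is Lemma~\ref{lem:avg} applied to $\pi_L$.

\textbf{Step 1.} \emph{Poincar\'e inequality for $\tilde f$.} Define $D_L(x)$ like $\min\{D(x),\ell\}$, with $\cC_\alpha$ replaced by the set of sites $y$ joined to the complement of $Q_\ell(y)$ by a strong path. It depends only on the edges in $Q_{3\ell}(x)$, and it differs from $D(x)$ with probability at most $Ce^{-c\ell}$. By Lemma~\ref{lem:avg}, the mean of any fixed power of $D$ on the cubes $B$ of the statement is eventually bounded by a constant.

Let $q=2d/(d+2)$. The Sobolev--Poincar\'e inequality on a lattice cube, followed by H\"older's inequality and \eqref{eq:ext}, gives
\begin{equation}\label{eq:sob}
\min_{a\in\R}\sum_B(\tilde f-a)^2\le Cs^{d+2}\Big(s^{-d}\sum_B|\nabla\tilde f|^q\Big)^{2/q}\le Cs^2\cE_{B^+}(f).
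\end{equation}

\textbf{Step 2.} \emph{Leaving the holes.} Fix $\theta'\in(d/(2\nu),\theta)$. Consider the event that, for some $L\in[2^j,2^{j+1}]$ and $x\in Q_{3L}$, the set $Q_{\ell+1}(x)$ contains $k$ edges with conductance in $(0,2dL^{-2\theta'}]$. For every $\nu'<\nu$, its probability is at most $2^{j(d-2\theta'\nu'+o(1))}$. This is summable in $j$ for suitable $\nu'$, so eventually there is no such $x$.

Let $x\in\cC\cap Q_{3L}$, and let $S$ be the set of sites joined to $x$ by edges of conductance at least $\pi(x)L^{-2\theta'}$. We claim that $S$ meets $\cC_\alpha$. If not, $S$ lies in a hole, hence in $Q_\ell(x)$. At least one open edge leaves $S$. If $k=4d-2$, then all edges are open, and $S$ has at least two sites, because some edge at $x$ has conductance at least $\pi(x)/(2d)$. At least $4d-2$ edges then leave $S$. In both cases $Q_{\ell+1}(x)$ contains $k$ edges of the kind just excluded, which proves the claim.

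Follow a path in $S$ from $x$ until it first meets $\cC_\alpha$, at a site $z\in Q_{\ell+1}(x)$. Since $D\le\ell$, we can continue from $z=[z]$ to $[x]$ along strong edges in $Q_{3\ell}(x)$. After erasing loops, the path has at most $C\ell^d$ edges, all of conductance at least $\pi(x)L^{-2\theta'}$. Thus
\[
\pi(x)\big(f(x)-\tilde f(x)\big)^2\le C\ell^dL^{2\theta'}\cE_{Q_{3\ell}(x)}(f).
\]
The sum over $x\in B$ is at most $\ell^CL^{2\theta'}\cE_{B^+}(f)\le s^2\cE_{B^+}(f)$. Together with \eqref{eq:sob} and $\pi\le2d$, this proves (ii).\qed

\subsection{Proof of Lemma~\ref{lem:harnack}}

We use Moser's logarithmic estimate. Adding a small constant to $h$, we may assume $h>0$. Let $f=\log h$. For finitely supported $\varphi$, expanding the squares gives
\[
\sum_{\{z,z'\}\subset\cC}\omega_{zz'}h(z)h(z')\Big(\frac{\varphi(z)}{h(z)}-\frac{\varphi(z')}{h(z')}\Big)^2=\cE(\varphi)+\Big\langle\varphi^2,\frac{Ph-h}h\Big\rangle .
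\]
On an edge where $\varphi=1$ at both ends, the summand is at least $\omega_{zz'}(f(z)-f(z'))^2$.

Let $z\in Q_L$ be within sup-distance one of the segment, and let $1\le j\le2s$. Take $\varphi$ equal to one on $Q_{j+3\ell}(z)$ and decreasing linearly to zero on the boundary of $Q_{2(j+3\ell)}(z)$. The assumption on $h$ gives $\cE_{Q_j(z)^+}(f)\le C(j+3\ell)^{d-2}$. By \eqref{eq:ext}, the bound $D\le\ell$ and the Poincar\'e inequality on lattice cubes, the variance of $\tilde f$ under the uniform measure on $Q_j(z)$ is at most $\ell^C$. So the means of $\tilde f$ on $Q_j(z)$ and on any subset of comparable volume differ by at most $\ell^C$.

Now form a chain of cubes. It grows dyadically from $\{x\}$ to $Q_s(x)$, moves along the segment through inclusions $Q_s(z)\subset Q_{2s}(z)\supset Q_s(z')$, and shrinks dyadically to $\{y\}$. It has at most $C(\log L+|x-y|/s)$ links, so
\[
|f([x])-f([y])|\le\ell^C(1+|x-y|/s).
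\]
Finally, $x$ is joined to $[x]$ by an open path in $Q_{3\ell}(x)$ with at most $C\ell^d$ edges: leave the hole of $x$, if any, and continue along strong edges. On each of these edges, in both directions, $\omega_{zz'}h(z')\le2\pi(z)h(z)$. By Lemma~\ref{lem:poincare}(i), this gives $|f(z)-f(z')|\le C\log L$. Hence $|f(x)-f([x])|\le\ell^C$, and the same holds for $y$.\qed

\end{document}
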